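\documentclass[reqno,a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\FF}{\mathcal F}
\newcommand{\MM}{\mathcal M}
\newcommand{\WW}{\mathcal W}
\newcommand{\Rr}{\mathbb R}
\newcommand{\Zz}{\mathbb Z}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[SRB measures for polygonal billiards]{SRB measures for hyperbolic polygonal billiards without Pesin theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short self-contained proof of the theorem of Del Magno, Lopes Dias, Duarte, Gaiv\~ao and Pinheiro on SRB measures for polygonal billiards with contracting reflection laws, including its robustness and genericity statements. The theory of hyperbolic maps with singularities is replaced by one elementary estimate on beams of parallel rays. The proof applies to $C^1$ reflection laws, and gives finitely many ergodic SRB measures whose basins cover almost all of the phase space.
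\end{abstract}

\maketitle

\section{Introduction}

In a polygonal billiard, a particle travels along straight lines inside a polygon, and a reflection law $f$ determines its outgoing angle at each collision from the incoming one. The specular law preserves a smooth measure and produces no hyperbolicity. When $f$ contracts angles towards the normal, a beam of parallel rays still remains parallel, but every oblique reflection widens it. The billiard map then typically has a hyperbolic attractor, and one looks for Sinai--Ruelle--Bowen (SRB) measures on it. The obstacle is that beams are repeatedly cut by the vertices.

Markarian, Pujals and Sambarino \cite{MPS} established a dominated splitting for these billiards, and Arroyo, Markarian and Sanders \cite{AMS} studied the equilateral triangle. The general existence theorem is due to Del Magno, Lopes Dias, Duarte, Gaiv\~ao and Pinheiro \cite[Theorem~4.4 and Remark~4.5]{source}. It states that if the least expansion of some iterate exceeds the number of pieces into which that iterate can cut a narrow beam, then ergodic SRB measures exist and are finite in number. They deduced that such measures persist near every law without vertex connections, and exist in generic polygons for strongly contracting laws. Four of these authors later removed the hypothesis on the number of pieces when $f'>0$ and no parallel sides face each other, and showed that the basins have full measure \cite{finite}.

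Both papers proceed by checking the hypotheses of the theorems of Pesin \cite{Pesin} and Sataev \cite{Sataev}. Those theorems, like Veconi's later proof of finiteness \cite{Veconi}, rest on local stable manifolds for maps with singularities and on the absolute continuity of their holonomy. For piecewise hyperbolic maps with bounded derivative there is also an approach through anisotropic Banach spaces \cite{BG,DL}.

In this paper, we prove the theorem of \cite{source} without any of these tools. The main observation, Proposition~\ref{pr:key}, is that for any measurable set of infinite itineraries, the measure of the rays in a beam that follow one of them is a Lipschitz function of the direction of the beam. Weak limits of superpositions of beams therefore converge on \emph{every} set defined by the itinerary. Basins are sets of this kind, so finiteness and the covering property each follow by extracting a convergent subsequence. Beyond basic measure theory, we use only the theorems of Birkhoff and Poincar\'e.

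Several ingredients are standard. The sums $Z_n$, their growth lemma, and superpositions of unstable curves (standard families) come from the work of Chernov and Dolgopyat; see \cite[Chapters~5 and~7]{CM}, and \cite{finite} for the present billiards. Averaging the images of an unstable curve is the method of Pesin and Sinai \cite{PS}. The use of Birkhoff averages is Hopf's, and the closing argument follows Katok \cite{Katok}. Nearby curves are compared by matching their pieces in \cite{BL,DL}. Our contribution is to carry out this comparison directly on itineraries, where it becomes a one-step induction, and to derive the theorem from it.

The paper is organized as follows. Section~\ref{sec:prelim} fixes the notation, and Section~\ref{sec:hyp} contains the growth and hyperbolicity estimates. The main result, Theorem~\ref{th:main}, is proved in Section~\ref{sec:SRB}, and is followed by the robustness statement. Section~\ref{sec:generic} treats generic polygons. Section~\ref{sec:regular} treats regular polygons with an odd number of sides. It also shows that the density of periodic points stated in \cite{source}, which we prove in the supports of the SRB measures, can fail in the whole attractor.

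\section{Preliminaries}\label{sec:prelim}

\subsection{Billiard map}
Let $P$ be a simple polygon with $d$ sides. Parametrize each closed side $L$ by arclength in the positive direction, and let $M$ be the disjoint union of the rectangles $L\times(-\pi/2,\pi/2)$. A point $x=(s,\theta)\in M$ represents the ray leaving $s$ at angle $\theta$ with the inner normal. Let $V$ be the set of rays based at a vertex, and let $S$ be the closure of the set of rays in $M\setminus V$ that first meet $\partial P$ at a vertex. The \emph{singular set} is $N=V\cup S$.

A ray $x\notin N$ first meets $\partial P$ at an interior point $s_1$ of a side $L'$, and $L'$ is constant on each component of $M\setminus N$. Specular reflection would give the outgoing angle $\bar\theta_1=\omega-\theta$. Here $\omega$ depends only on $L$ and $L'$, and vanishes exactly when they are parallel.

A \emph{contracting reflection law} is a $C^1$ embedding $f$ of $(-\pi/2,\pi/2)$ into itself with $f(0)=0$ and $\lambda=\lambda(f):=\sup|f'|<1$. The billiard map is the $C^1$ embedding
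\[
\Phi=\Phi_f\colon M\setminus N\to M,\qquad \Phi(x)=(s_1,f(\bar\theta_1)).
\]
We write $x_n=(s_n,\theta_n)=\Phi^n(x)$.

Take Cartesian coordinates $(\xi,\eta)$ in which the point $s\in L$ is $(s,0)$ and the inner normal is $(0,1)$. Then
\begin{equation}\label{eq:map}
\theta_1=f(\omega-\theta),\qquad s=\xi(s_1)-\eta(s_1)\tan\theta,
\end{equation}
where $\xi(s_1)$ and $\eta(s_1)$ are affine in $s_1\in L'$. If $t(x)$ is the length of the flight, then
\begin{equation}\label{eq:der}
D\Phi(x)=-\begin{pmatrix}a(x)&a(x)t(x)/\cos\theta\\0&f'(\bar\theta_1)\end{pmatrix},
\qquad a(x)=\frac{\cos\theta}{\cos\bar\theta_1}.
\end{equation}
Put $a_n(x)=a(x_0)\cdots a(x_{n-1})$, with $a_0=1$.

\subsection{Singular set}
Let $\theta_*=\lambda\pi/2$. The image of $\Phi$ lies in $X^\circ=\{|\theta|<\theta_*\}$, whose closure $X=X_f=\{|\theta|\le\theta_*\}$ is compact. Set $b=\diam P/\cos^2\theta_*$. For $|\eta|\le\diam P$, the function $\theta\mapsto\eta\tan\theta$ is $b$-Lipschitz on $[-\theta_*,\theta_*]$.

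Over each side, $N$ is contained in the $d$ curves $s=\xi(v)-\eta(v)\tan\theta$, where $v$ is a vertex, and $S$ is contained in those with $\eta(v)>0$. So a horizontal line $L\times\{\theta\}$ meets $N$ in at most $d$ points. Let $r(x)$ be the distance from $x\in X$ to $N\cap X$ within the rectangle containing $x$. On every horizontal line in $X$,
\begin{equation}\label{eq:near}
\operatorname{length}\{r<\varepsilon\}\le 2d(1+b)\varepsilon .
\end{equation}

\subsection{Horizontal segments}
By a \emph{segment} we mean an open interval $W$ of a horizontal line, that is, a beam of parallel rays. Its length is $|W|$, and $\ell_W$ is the unnormalized length measure on it. The iterate $\Phi^n$ is defined on $W$ except at finitely many points, which divide $W$ into its \emph{$n$-pieces}. By \eqref{eq:map}, $\Phi^n$ maps each $n$-piece $J$ affinely onto a segment, with a constant expansion factor $a_n(J)$. Hence
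\begin{equation}\label{eq:push}
\Phi^n_*\ell_W=\sum_J a_n(J)^{-1}\ell_{\Phi^nJ}.
\end{equation}
Let $Z_n(W)=\sum_J a_n(J)^{-1}$ be the total weight in this sum. Passing to a subsegment does not increase $Z_n$, and
\begin{equation}\label{eq:cocycle}
Z_{n+k}(W)=\sum_J a_n(J)^{-1}Z_k(\Phi^nJ).
\end{equation}

\subsection{Attractors and SRB measures}
Let $D\subset X$ be the set of points at which all positive and negative iterates are defined. Every invariant probability measure is concentrated on $D$. The \emph{attractor} is $A=\overline D$. It is \emph{hyperbolic} if over $D$ there is a continuous invariant splitting into a uniformly expanded and a uniformly contracted direction. In that case, an invariant probability measure is an \emph{SRB measure} if almost every point has a local unstable manifold and the conditional measures on these manifolds are absolutely continuous. By \eqref{eq:map}, points whose past orbits visit the same sides have the same angle, so local unstable manifolds are horizontal.

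The \emph{basin} of an invariant probability measure $\mu$ is the set of $x$ such that $\frac1n\sum_{k=1}^{n}\delta_{x_k}\to\mu$ weakly.

\section{Hyperbolicity}\label{sec:hyp}

Let $\alpha(\Phi^m)$ be the infimum of $a_m$ on $X^\circ$. Let $p_m=p_m(f)$ be the least integer such that all sufficiently short segments in $X^\circ$ have at most $p_m$ $m$-pieces. The hypothesis of \cite[Theorem~4.4]{source} is
\begin{equation}\label{eq:P}
p_m<\alpha(\Phi^m)\quad\text{for some }m\ge1.
\end{equation}
There $p_m$ is written $p(S_m^+)$; see the proof of \cite[Proposition~4.3]{source} for this description of it. Both numbers are taken there over all of $M$, and restricting them to $X^\circ$ only weakens the hypothesis. Since $Z_m(W)\le p_m/\alpha(\Phi^m)$ for short $W$, \eqref{eq:P} implies the following condition.

\begin{defn}
The map $\Phi$ has \emph{Property~(E)} if there are $m\ge1$, $\delta>0$ and $0<\gamma<1$ such that $Z_m(W)\le\gamma$ for every segment $W\subset X^\circ$ with $|W|\le\delta$.
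\end{defn}

We assume Property~(E) until the end of the proof of Theorem~\ref{th:main}.

\begin{lemma}\label{le:growth}
There are $C_0\ge1$ and $\tau\in[\lambda,1)$ such that, for all $n\ge0$, all segments $W\subset X$ and all $x\in X$ at which $\Phi^n$ is defined,
\[
Z_n(W)\le C_0(\tau^n+|W|)\qquad\text{and}\qquad a_n(x)^{-1}\le C_0\tau^n .
\]
\end{lemma}

\begin{proof}
Dividing a segment $W\subset X^\circ$ into $\lceil|W|/\delta\rceil$ equal parts gives $Z_m(W)\le\gamma+|W|/\delta$. Insert this in \eqref{eq:cocycle}. Since $|\Phi^nJ|=a_n(J)|J|$, we obtain
\[
Z_{n+m}(W)\le\gamma Z_n(W)+|W|/\delta\qquad(n\ge1,\ W\subset X).
\]
Also $Z_n\le(d/\cos\theta_*)^m$ for $n\le m$. The first bound follows by iteration, with $\tau=\max\{\lambda,\gamma^{1/m}\}$. For the second, let $W$ shrink to $x$.
\end{proof}

\begin{corollary}\label{co:hyp}
The attractor is hyperbolic.
\end{corollary}

\begin{proof}
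The horizontal direction is invariant, and it is uniformly expanded by Lemma~\ref{le:growth}. As in \cite{source}, put
\[
u(x)=\sum_{k\ge0}\frac{t(x_k)\,f'(\bar\theta_1)\cdots f'(\bar\theta_k)}{a_k(x)\cos\theta_k}.
\]
The terms are uniformly $O(\lambda^k)$, so $u$ is bounded and continuous on $D$. By \eqref{eq:der}, $D\Phi(x)$ sends $(-u(x),1)$ to $-f'(\bar\theta_1)\,(-u(x_1),1)$. These vectors span the contracted direction.
\end{proof}

\begin{lemma}\label{le:orbits}
There is $C_1\ge1$ with the following property. Let $x_0,\dots,x_n$ be an orbit in $X$, let $|\vartheta|\le\theta_*$ and $\sigma\in\Rr$, and put
\[
\varepsilon_k=C_1\bigl(\tau^k|\vartheta-\theta_0|+\tau^{n-k}|\sigma-s_n|\bigr),\qquad 0\le k\le n.
\]
\begin{enumerate}
\item If an orbit $x_0',\dots,x_n'$ visits the same sides and has $\theta_0'=\vartheta$ and $s_n'=\sigma$, then $|x_k-x_k'|\le\varepsilon_k$ for all $k$.
\item If $\varepsilon_k<r(x_k)$ for all $k$, then such an orbit exists.
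\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:map},
\[
|\theta_k-\theta_k'|\le\lambda^k|\theta_0-\vartheta|,\qquad
|s_k-s_k'|\le\frac{|s_{k+1}-s_{k+1}'|}{a(x_k)}+b\,|\theta_k-\theta_k'|.
\]
Iterating the second inequality and using Lemma~\ref{le:growth} gives (1).

For (2), use \eqref{eq:map} with the given sides to define first the angles $\theta_k'$, forwards from $\vartheta$, and then the positions $s_k'$, backwards from $\sigma$. Inductively, the same inequalities place $(s_k,\theta_k')$, and then $x_k'$, at distance less than $r(x_k)$ from $x_k$. These points thus lie in the same component of $M\setminus N$ as $x_k$. Hence each step is well defined, and $\Phi(x_k')=x_{k+1}'$.
\end{proof}

\section{SRB measures for hyperbolic attractors}\label{sec:SRB}

\subsection{Itineraries}
Let $X^+$ be the set of points of $X$ with an infinite forward orbit. It contains all but countably many points of each segment in $X$. Let $\FF_n$ be the finite algebra of subsets of $X^+$ determined by the sides visited at times $0,\dots,n$, and let $\FF$ be the $\sigma$-algebra generated by all the $\FF_n$.

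\begin{lemma}\label{le:hopf}
The part of any basin lying in $X$ belongs to $\FF$. If $\mu$ is an invariant probability measure, then every invariant Borel set agrees modulo $\mu$ with a set in $\FF$.
\end{lemma}

\begin{proof}
Let $\varphi\in C(X)$. By Lemma~\ref{le:orbits}(1) with $n=2k$, the uniform distance from $\varphi\circ\Phi^k$ to the $\FF_{2k}$-measurable functions tends to zero. So the upper and lower limits of the Birkhoff averages of $\varphi$ are $\FF$-measurable. Letting $\varphi$ range over a countable dense set proves the first claim. By Birkhoff's theorem, these limits are dense among the invariant functions in $L^1(\mu)$, which proves the second.
\end{proof}

The next proposition is the main step of the proof.

\begin{proposition}\label{pr:key}
There is $C_2$ such that, for any two segments $W=I\times\{\theta\}$ and $W'=I\times\{\theta'\}$ in $X$ and any $E\in\FF$,
\[
|\ell_W(E)-\ell_{W'}(E)|\le C_2|\theta-\theta'|.
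\]
\end{proposition}

\begin{proof}
We show by induction on $n$ that, for all such $W,W'$ and all $E\in\FF_n$,
\begin{equation}\label{eq:ind}
|\ell_W(E)-\ell_{W'}(E)|\le 8db\,|\theta-\theta'|\sum_{k=0}^{n-1}\lambda^kZ_k(W).
\end{equation}
The sum is uniformly bounded by Lemma~\ref{le:growth}, and the resulting estimate passes to $\FF$ by the monotone class theorem. For $n=0$ both sides vanish. Let $n\ge1$ and $h=b|\theta-\theta'|$. Over the side containing $I$ we have $E=\Phi^{-1}E_1$ for some $E_1\in\FF_{n-1}$.

Fix a $1$-piece $J$ of $W$. Its rays sweep an open trapezoid, possibly a triangle, in the interior of $P$. Let $\tilde J\subset W'$ be the vertical translate of $J$, and let $J'$ be $\tilde J$ with length $h$ removed at each end. Along a ray of $J'$, the quantity $\xi-\eta\tan\theta$ changes by at most $h$ up to height $\diam P$. The ray therefore cannot cross the lateral edges of the trapezoid. It lands at the same point as a ray of $J$ based at distance at most $h$ from it. These rays of $J$ form a segment $J''$, and
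\[
|\tilde J\setminus J'|\le2h,\qquad \bigl||J'|-|J''|\bigr|\le2h,\qquad |J\setminus J''|\le4h.
\]
If $|J|\le2h$, the same bounds hold with $J'$ and $J''$ empty.

The segments $\Phi J'$ and $\Phi J''$ have the same base, and their angles differ by at most $\lambda|\theta-\theta'|$. We have $\Phi_*\ell_{J''}=a(J)^{-1}\ell_{\Phi J''}$. The measures $\Phi_*\ell_{J'}$ and $a(J)^{-1}\ell_{\Phi J'}$ are proportional, with masses $|J'|$ and $|J''|$. Adding the three errors above,
\[
|\ell_J(E)-\ell_{\tilde J}(E)|\le 8h+a(J)^{-1}\bigl|\ell_{\Phi J''}(E_1)-\ell_{\Phi J'}(E_1)\bigr|.
\]
Apply the induction hypothesis to the last term, use $Z_k(\Phi J'')\le Z_k(\Phi J)$, and sum over the at most $d$ pieces $J$. By \eqref{eq:cocycle}, the total is at most
\[
8dh+8d\lambda h\sum_{k=0}^{n-2}\lambda^kZ_{k+1}(W),
\]
which is the right-hand side of \eqref{eq:ind}.
\end{proof}

\subsection{Superpositions of segments}
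Parametrize the segments $(s,s')\times\{\theta\}\subset X$ by their side, their angle and their endpoints $s\le s'$, allowing empty segments. The parameter space $\WW$ is compact. For $R>0$, let $\MM_R$ be the set of measures
\[
\mu=\int_\WW\ell_W\,d\rho(W),
\]
where $\rho$ is a positive Borel measure with $\rho(\WW)\le R$. If $\mu\in\MM_R$ is a probability measure, then \eqref{eq:near} gives
\begin{equation}\label{eq:small}
\mu\{r<\varepsilon\}\le 2d(1+b)R\,\varepsilon,
\end{equation}
while \eqref{eq:push} and Lemma~\ref{le:growth} give
\begin{equation}\label{eq:absorb}
\Phi^n_*\mu\in\MM_{C_0(R\tau^n+1)}.
\end{equation}

\begin{corollary}\label{co:compact}
Every sequence in $\MM_R$ has a subsequence that converges to some $\mu\in\MM_R$, both weakly and on every set $E\in\FF$.
\end{corollary}

\begin{proof}
Take a subsequence along which the measures $\rho$ converge weakly. For $\varphi\in C(X)$, the function $W\mapsto\int\varphi\,d\ell_W$ is continuous on $\WW$. By Proposition~\ref{pr:key}, so is $W\mapsto\ell_W(E)$.
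\end{proof}

For $c>0$, let
\[
G_c=\{x\in D: r(x_k)\ge c\tau^{|k|}\text{ for all }k\in\Zz\}.
\]
By \eqref{eq:small} and the Borel--Cantelli lemma, $\bigcup_cG_c$ has full measure for every invariant probability measure in $\MM_R$.

\begin{proposition}\label{pr:SRB}
For an invariant probability measure $\mu$, the following are equivalent:
\begin{enumerate}
\item $\mu$ is an SRB measure;
\item $\mu(E)=0$ for every Borel set $E$ that has zero length on each horizontal line;
\item $\mu\in\MM_{2C_0}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Each of (1) and (3) clearly implies (2). Assume (2), and let $\hat\mu$ be the $\theta$-marginal of $\mu$. A null set for $ds\times\hat\mu$ has zero length on $\hat\mu$-almost every line, so $\mu\ll ds\times\hat\mu$.

Approximate the density in $L^1$ by positive combinations of indicator functions of rectangles. For each $\varepsilon>0$, this gives a probability measure $\nu$, lying in some $\MM_R$, within $\varepsilon$ of $\mu$ in total variation. By invariance, $\Phi^n_*\nu$ is also within $\varepsilon$ of $\mu$, and by \eqref{eq:absorb} it lies in $\MM_{2C_0}$ for large $n$. That set is weakly closed, so (3) holds.

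In particular, almost every $x$ lies in some $G_c$. For $k\ge0$, the segment centered at $x_{-k}$ with radius $c/(C_0a_k(x_{-k}))\le c\tau^k$ then misses $N$, and $\Phi$ maps the segment of index $k+1$ onto that of index $k$. The segment of index $0$ is thus a local unstable manifold of $x$. A horizontal line contains only countably many disjoint segments. Hence the conditional measures of $\mu$ on local unstable manifolds are normalized restrictions of those on horizontal lines, which are absolutely continuous. This proves (1).
\end{proof}

\subsection{The main theorem}
The following statement contains \cite[Theorem~4.4 and Remark~4.5]{source}. The further assumptions made there, on parallel sides and on the second derivatives of $f$ and $f^{-1}$, are not needed.

\begin{theorem}\label{th:main}
Let $P$ be a polygon and $f$ a contracting reflection law. Suppose that $p_m<\alpha(\Phi^m)$ for some $m\ge1$, or just that Property~(E) holds. Then $A$ is a hyperbolic attractor, and:
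\begin{enumerate}
\item there are finitely many ergodic SRB measures, at least one, and every SRB measure is a convex combination of them;
\item each of their basins has positive area, and together the basins contain almost every point of every horizontal line in $M$;
\item hyperbolic periodic points are dense in the support of every SRB measure.
\end{enumerate}
\end{theorem}

\begin{proof}
Hyperbolicity is Corollary~\ref{co:hyp}.

\emph{Existence.} Let $W\subset X$ be any nonempty segment. By \eqref{eq:absorb}, the probability measures
\[
\nu_n=\frac1{n|W|}\sum_{k=0}^{n-1}\Phi^k_*\ell_W
\]
lie in a single $\MM_R$. Let $\mu_W$ be a limit given by Corollary~\ref{co:compact}. By \eqref{eq:small}, $\mu_W(N)=0$. So $\Phi$ is continuous $\mu_W$-almost everywhere, and $\mu_W$ is invariant. It satisfies Proposition~\ref{pr:SRB}(2), and is therefore an SRB measure.

\emph{Finiteness.} We claim that there is no infinite sequence of disjoint sets $E_j\in\FF$ and SRB measures $\mu_j$ with $\mu_j(E_j)=1$. Indeed, all the $\mu_j$ would lie in $\MM_{2C_0}$. A limit $\mu$ given by Corollary~\ref{co:compact} would satisfy $\mu(E_j)=0$ for every $j$, and yet $\mu(\bigcup_jE_j)=1$.

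By Proposition~\ref{pr:SRB}(2), the normalized restriction of an SRB measure to an invariant set of positive measure is again SRB. By the claim and Lemma~\ref{le:hopf}, an SRB measure cannot have infinitely many disjoint invariant sets of positive measure. It is therefore a finite convex combination of ergodic SRB measures. Distinct ergodic measures are concentrated on their disjoint basins, so the claim also shows that only finitely many of them are SRB. This proves (1).

\emph{Basins.} Let $B\in\FF$ be the part in $X$ of the union of the basins of the ergodic SRB measures. Since $X\cap\Phi^{-1}B=B$, we have $\nu_n(B)=\ell_W(B)/|W|$ for all $n$. Passing to the limit and using (1),
\[
\ell_W(B)/|W|=\mu_W(B)=1.
\]
The same holds for the full basins and any segment in $M$, because $\Phi$ maps its $1$-pieces into $X$. Each basin has positive length on some segment in $X$ by Proposition~\ref{pr:SRB}(2), and hence positive area by Proposition~\ref{pr:key}. This proves (2).

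\emph{Periodic points.} Let $\mu=\int\ell_W\,d\rho$ be an SRB measure. Every $W\in\supp\rho$ is contained in $\supp\mu$. So almost every $x=(s_0,\theta_0)$ lies in a segment contained in $\supp\mu$. By Poincar\'e recurrence, we may also assume that $x$ lies in some $G_c$ and returns to $G_c$ arbitrarily close to $x$ at arbitrarily large times.

Fix a small $h>0$, and put
\[
I=[s_0-h,s_0+h],\qquad \Theta=[\theta_0-h^2,\theta_0+h^2]\cap[-\theta_*,\theta_*].
\]
Choose a large return time $n$ with $|x_n-x|<h^2/2$. Then $r(x_k)\ge c\max\{\tau^k,\tau^{n-k}\}$ for $0\le k\le n$. For $(\sigma,\vartheta)\in I\times\Theta$, the numbers in Lemma~\ref{le:orbits} satisfy
\[
\varepsilon_k\le C_1(h^2\tau^k+2h\tau^{n-k})<r(x_k)\qquad\text{and}\qquad\varepsilon_0\le h.
\]
By that lemma, $\Phi^n$ maps a subinterval of $I\times\{\vartheta\}$ affinely onto $I\times\{g(\vartheta)\}$. Here $g$ is $\lambda^n$-Lipschitz and $g(\theta_0)=\theta_n$, so $g$ contracts $\Theta$ to a fixed point $\vartheta_\infty\in\Theta$. The interval $I\times\{\vartheta_\infty\}$ then contains a fixed point of $\Phi^n$, which lies in $D$ and so is hyperbolic. This point is within $2h$ of $x$. It belongs to $\supp\mu$, which contains $I\times\{\theta_0\}$, hence every $I\times\{g^j(\theta_0)\}$ by invariance, and hence their limit. This proves (3).
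\end{proof}

\subsection{Sufficient conditions}
Let $f_0$ be a contracting reflection law or the zero function. Let $\hat\Phi$ be the multivalued map whose graph is the closure of the graph of $\Phi_{f_0}$. Closeness of a contracting law $f$ to $f_0$ is measured by $\lambda(f-f_0)$.

\begin{defn}
A \emph{connection of length $k\ge1$} for $f_0$ is a sequence $z_0,\dots,z_k\in X_{f_0}$ with $z_{i+1}\in\hat\Phi(z_i)$ and $z_0,z_k\in S$.
\end{defn}

Such connections are excluded by the hypothesis $\hat\Phi^k(S)\cap S=\emptyset$ used in \cite{source}.

\begin{proposition}\label{pr:robust}
Suppose that $f_0$ has no connection of length less than $n$. Then, for all $f$ close to $f_0$:
\begin{enumerate}
\item $p_n(f)\le p_1(f)\le d$;
\item if $n\ge3$, then $\alpha(\Phi_f^{3j})\ge c_0\kappa^j$ for all $j\ge1$, where $c_0>0$ and $\kappa>1$ do not depend on $f$.
\end{enumerate}
\end{proposition}

\begin{proof}
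As $f\to f_0$, limits of finite orbits in $X_f$ are orbits of $\hat\Phi$ in $X_{f_0}$. By compactness, there is $c>0$, smaller than the length of every side, such that for $f$ close to $f_0$:
\begin{itemize}
\item[$(*)$] two visits of an orbit in $X_f$ to the $2c$-neighborhood of $S$ are at least $n$ steps apart.
\end{itemize}

(1) A point $x\notin V$ with $\dist(x,S)\ge c$ lies in a segment of length $c$ that misses $N$, so $a(x)\le\diam P/c$. Let $W$ be sufficiently short. Up to time $n-1$, its images remain short and uncut until one of them first comes closer than $c$ to $S$. That image lies in the $2c$-neighborhood of $S$ and has at most $p_1(f)$ pieces. By $(*)$, they are not cut again before time $n$.

(2) First, no ray $(s,0)\notin N$ hits a side parallel to its own. Suppose one does, and let $J$ be the maximal segment through it that misses $N$. The rays of $J$ sweep a rectangle, and by maximality a lateral edge of it contains a vertex. Let $z$ and $z'$ be the endpoints of $J$ and $\Phi J$ on that edge. The vertex is visible across the rectangle from the whole base of $J$ or of $\Phi J$, so $z$ or $z'$ is in $S$. As $z'\in\hat\Phi(z)$ and $z\in\hat\Phi(z')$, we get a connection of length two, a contradiction.

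Choose $0<\varepsilon<c$ with $2\varepsilon$ smaller than all nonzero values of $|\omega|$. If $x\notin V$ and $\dist(x,S)\ge c$, then $\max\{|\theta|,|\bar\theta_1|\}\ge\varepsilon$. Otherwise $\omega=0$, and $(s,0)$ lies in the same component of $M\setminus N$ as $x$, which we have just excluded. By $(*)$ and $|\bar\theta_k|\ge|\theta_k|$, one of any three consecutive angles $\bar\theta_k$ therefore has modulus at least $\varepsilon$. Now
\[
a_{3j}(x)=\frac{\cos\theta_0}{\cos\theta_{3j}}\prod_{k=1}^{3j}\frac{\cos f(\bar\theta_k)}{\cos\bar\theta_k},
\]
and every factor in the product is at least $1$. If $\lambda_1<1$ bounds $\lambda(f)$ near $f_0$, we may take $c_0=\cos(\lambda_1\pi/2)$ and $\kappa=\inf_{\varepsilon\le\theta<\pi/2}\cos(\lambda_1\theta)/\cos\theta>1$.
\end{proof}

The two cases of the next theorem give \cite[Theorems~4.9 and~4.10]{source}.

\begin{theorem}\label{th:robust}
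The conclusions of Theorem~\ref{th:main} hold for every contracting law $f$ close to $f_0$ in each of the following cases:
\begin{enumerate}
\item $f_0$ has no connections;
\item $f_0$ has no connection of length less than $n$, and $p_1(f)<\alpha(\Phi_f)^n$ for $f$ close to $f_0$.
\end{enumerate}
\end{theorem}

\begin{proof}
In the first case, apply Proposition~\ref{pr:robust}(2) with $n=3$, and choose $j$ with $c_0\kappa^j>d$. Proposition~\ref{pr:robust}(1) with $n=3j$ then gives $p_{3j}(f)\le d<\alpha(\Phi_f^{3j})$. In the second case, $p_n(f)\le p_1(f)<\alpha(\Phi_f)^n\le\alpha(\Phi_f^n)$. In both cases \eqref{eq:P} holds.
\end{proof}

\section{Generic polygons}\label{sec:generic}

For $f_0=0$, every ray leaves the boundary along the normal. We call a connection for this law an \emph{orthogonal vertex connection}. This is the form of the notion used in the proof of \cite[Theorem~5.5]{source}; touching a reflex vertex counts as hitting it. We regard the $d$-gons as an open subset of $\Rr^{2d}$ by listing their vertices. Connections are preserved by similarities, so the statement below passes to polygons modulo similarity.

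\begin{theorem}\label{th:generic}
The $d$-gons without orthogonal vertex connections form a residual set of full measure. For each of them there is $\lambda_0>0$ such that the conclusions of Theorem~\ref{th:main} hold for every contracting law with $\lambda(f)<\lambda_0$.
\end{theorem}

\begin{proof}
The second claim is Theorem~\ref{th:robust}(1). For the first, consider a connection through points $q_i\in L_i$, $0\le i\le k$, and let $\pi_i$ be the orthogonal projection onto the line supporting $L_i$. Consecutive sides are distinct, and $q_i=\pi_iq_{i+1}$. Also $q_0=\pi_0v$ and $q_k=\pi_kv'$ for some vertices $v\notin L_0$ and $v'\notin L_k$. Hence
\begin{equation}\label{eq:conn}
\pi_0v=\pi_0\pi_1\cdots\pi_kv'.
\end{equation}
There are countably many choices of labels for these sides and vertices. For each choice, \eqref{eq:conn} is a real-analytic equation on the connected open set of all $d$-tuples of points in which cyclically consecutive points are distinct. It suffices to show that it is not an identity, for then its solution set is nowhere dense and null.

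Put the endpoints of $L_k$ at $0$ and $\varepsilon(\cos\psi,\sin\psi)$, with $0<\psi<\pi/2$, and put the other vertices at distinct nonzero points of the horizontal axis. As $\varepsilon\to0$, the line of $L_k$ stays fixed and all the other lines tend to that axis. Projecting from either of these two lines to the other multiplies norms by $\cos\psi$. An identity \eqref{eq:conn} would thus give, in the limit,
\[
|v|\cos^{e}\psi=|v'|\cos^{e'}\psi\qquad\text{for all }\psi,
\]
with fixed integers $e\le1$ and $e'\ge2$, and with $v'\ne0$. This is impossible.
\end{proof}

\section{Regular polygons}\label{sec:regular}

The following result is \cite[Theorem~6.4]{source}, where it is proved with Chebyshev polynomials.

\begin{corollary}\label{co:odd}
For a regular polygon with an odd number of sides, the conclusions of Theorem~\ref{th:main} hold whenever $\lambda(f)$ is small enough.
\end{corollary}

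\begin{proof}
Rescale arclength on each side to a coordinate $y\in[-1,1]$, and let $\beta=\cos(\pi/d)$. On $\{\theta=0\}$, the set $S$ consists of the midpoints $y=0$. For $f_0=0$, the map $\hat\Phi$ acts by
\begin{equation}\label{eq:slap}
y\mapsto\pm1-y/\beta,
\end{equation}
with the sign of $y$, both signs being allowed at $y=0$. Let $\zeta=e^{2\pi i/d}$. Since $d$ is odd, $(1+\zeta)(1+\zeta^2+\zeta^4+\dots+\zeta^{d-1})=1$. So $1/(2\beta)=e^{\pi i/d}/(1+\zeta)$ is an algebraic integer. By induction, every forward image of $0$ has the form $1+2w$ with $w$ an algebraic integer, and is therefore nonzero. There are thus no connections, and Theorem~\ref{th:robust} applies.
\end{proof}

\begin{remark}
Theorems~5.5 and~6.4 of \cite{source} speak of dense periodic points. This holds in the sense of Theorem~\ref{th:main}(3), but the supports cannot be replaced by $A$, as the regular pentagon shows.

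There $1/\beta=\sqrt5-1$, and $y_*=1/\sqrt5$ is a fixed point of \eqref{eq:slap}. On $X$ we have $|y_1|=\bigl|1-|y|/\beta\bigr|+O(\lambda)$ uniformly. Put $H=\bigl||y|-y_*\bigr|$. Treating $|y|\le\beta$ and $|y|>\beta$ separately, we find for small $\lambda$ that
\[
H(\Phi x)\ge\min\{1.2\,H(x),\,0.2\}\qquad\text{whenever }H(x)\ge0.05.
\]
So the open set $U=\{0.05<H<0.1\}$ contains no periodic point.

Now let $\vartheta$ be the fixed point of $\theta\mapsto f(\omega-\theta)$ for the branch through $y_*$. The image of each of the five segments $\{|y-y_*|<0.1\}\times\{\vartheta\}$ covers the one two sides further on. All their points therefore have an infinite past, and all but countably many have an infinite future. These segments lie in $A$, so $A$ meets $U$.
\end{remark}

\end{document}
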